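# A Near-Quadratic Upper Bound for Strategy Iteration with Retreats

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper presents an upper bound for a variant of strategy iteration for parity, mean payoff, discounted payoff and simple stochastic games. In this variant, each of the $N$ nodes of player 0 has an additional retreat edge with an adjustable payoff. The policy that sets these payoffs sees only which nodes are improvable. We give a deterministic policy that needs $N^{2+\varepsilon}L$ iterations up to polylogarithmic factors, where $L$ is the number of bits of precision, and that is computable in quasi-polynomial time. The bound holds for every contraction in the maximum norm. To our knowledge, an exponent this small was previously known only with exponential computation between the iterations.

## 1. Introduction

We study the number of iterations needed to solve parity games, mean payoff games, discounted payoff games and simple stochastic games. Each of these classes reduces to the next [Pur95, ZP96], and all of them can be solved by strategy iteration.

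Friedmann [Fri11] proved that the locally optimizing policy of Vöge and Jurdziński [VJ00] and the globally optimizing policy of Schewe [Sch08] need exponentially many iterations. Superpolynomial lower bounds have since been shown for whole classes of policies that use only combinatorial information [DLMM25]. Friedmann closed his paper by suggesting that an efficient strategy iteration might require a change to more than the policy.

We consider such a change. Retreat edges, introduced by Björklund and Vorobyov [BV07], allow player 0 to stop the play. We let the policy choose their payoffs. An iteration still consists of evaluating one strategy and testing which nodes have an improving switch, but the valuations no longer have to increase. The scheme is then a search for the fixed point of a contraction in the maximum norm.

For this search, Chen, Li and Yannakakis [CLY25] showed that $O(NL)$ evaluations suffice. They choose their query points in exponential time. Soleymani and Farina [SF26] obtained a quasi-polynomial bound on both evaluations and time.

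The recursive price search of OpenAI [OAI26] runs in polynomial time and uses $O(N^{60}L)$ sign queries. Fearnley applied it to general contractions. Comin [Com26] reduced the exponent to about $38.5$. From searches of Hajiaghayi and Mittal he also derived a running time of $O(m+n^{40}(d+1))$ for parity games with $n$ nodes, $m$ edges and $d$ priorities. We know the works of OpenAI, Fearnley, and Hajiaghayi and Mittal through Comin's account.

In this paper we reduce the exponent in the number of iterations to $2+\varepsilon$, with a policy computable in quasi-polynomial time. We fall short of making the policy polynomial. The result therefore concerns iterations, and it does not improve the best running time for explicitly given games.

The outline of our recursion is that of [OAI26]. From there we take the market of experts, the thresholds given by earlier proposals, the feedback rule and the use of medians. The analysis also uses the reweighting argument of boosting [FS97], experts that may abstain [FSSW97], and the girth argument for greedy spanners [ADDJS93].

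The new ingredient is the way in which knowledge passes between recursive calls. The price search carries the weights of its experts from call to call, and pays for this at each level by a factor exponential in the number of bids per expert. We start each call with fresh weights and remember only the points proposed so far. A call with mostly successful children can then fail only if it discovers that two coordinates have nearly the same error, to a precision not known before. Such discoveries are rare. The cost of a level becomes nearly linear in the number of bids, which allows a much shallower recursion.

Section 2 defines the games, and Section 3 defines the iteration and states the theorem. Section 4 presents the policy. Section 5 proves the upper bound. Section 6 applies it to the four classes of games.

## 2. Games

Logarithms are to base 2, and $\|\cdot\|$ is the maximum norm.

A *parity game* is played on a finite directed graph $(V,E)$ without dead ends. The nodes are partitioned into $V_0$ and $V_1$ and carry priorities $\Omega(v)\in\{0,\dots,d\}$. The owner of the current node picks the next one. Player 0 wins if the highest priority seen infinitely often is even.

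In a *mean payoff game*, the nodes carry integer rewards instead. Player 0 maximizes the limit inferior of the average reward, and player 1 minimizes it.

A *discounted game* has rewards $\rho(v)\in[-1,1]$ and a discount factor $\beta\in(0,1)$. It may also have chance nodes, at which the successor is drawn from a given distribution. Its value $\mathrm{val}$ is the unique solution of
$$\varphi(v)=(1-\beta)\rho(v)+\beta\operatorname*{opt}_{u\in vE}\varphi(u),\tag{1}$$
where $\mathrm{opt}$ is the maximum on $V_0$, the minimum on $V_1$ and the expectation at chance nodes. A positional strategy that always picks a best successor with respect to $\mathrm{val}$ is optimal [Sha53]. Discounted payoff games are the case without chance nodes.

## 3. Strategy Iteration with Retreats

Fix a discounted game and let $N=|V_0|$. We may assume $N\ge2$.

For $y\in\mathbb R^{V_0}$, give every $v\in V_0$ a *retreat edge* that ends the play with payoff $y_v$. The strategy that retreats everywhere has a valuation $\varphi_y$. It equals $y$ on $V_0$ and satisfies (1) elsewhere, so it is obtained by computing a best response of player 1. Let
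$$F(y)_v=(1-\beta)\rho(v)+\beta\max_{u\in vE}\varphi_y(u)\qquad(v\in V_0).$$
The node $v$ is *improvable* iff $F(y)_v>y_v$.

In one *iteration*, the policy chooses $y$ and learns the set of improvable nodes. It has no other access to the game.

**Lemma 3.1.** *We have $\|\varphi_y-\varphi_{y'}\|\le\|y-y'\|$. The map $F$ is a $\beta$-contraction whose fixed point is the restriction of $\mathrm{val}$ to $V_0$.*

*Proof.* By (1), a nonzero maximum of $|\varphi_y-\varphi_{y'}|$ cannot be attained outside $V_0$. This gives the first claim, and the contraction property follows. If $y$ is the restriction of $\mathrm{val}$, then $\varphi_y=\mathrm{val}$ and hence $F(y)=y$. ∎

From now on $F$ may be any contraction. An iteration at $y$ reveals the set $\{i\mid F(y)_i>y_i\}$.

**Theorem 3.2.** *For every $\varepsilon>0$ there is a deterministic policy with the following property. Let $0<\gamma,\delta<1$, and let $F:\mathbb R^N\to\mathbb R^N$ be a $(1-\gamma)$-contraction in the maximum norm with fixed point in $[-1,1]^N$. Put*
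$$L=\lceil\log(24N/(\gamma\delta))\rceil .$$
*Given only $N$ and $L$, the policy finds a point within distance $\delta$ of the fixed point after*
$$N^{2+\varepsilon}\cdot L\cdot(\log NL)^{O(1/\varepsilon)}$$
*iterations. Its own computation takes time $\exp\big((\log NL)^{O(1/\varepsilon)}\big)$.*

Here $\varepsilon\le1$ is fixed, and constant factors may depend on it.

## 4. The Policy

The policy has three components: a *memory*, a set of *experts* derived from the memory, and a *market* that turns weighted experts into a proposal. We describe them in turn and then give the recursion.

### 4.1 Parameters and Slots

Let $\lambda=\max(\lceil\log NL\rceil,\lambda_0)$ and $B=\lambda^{\lceil10/\varepsilon\rceil}$. The constant $\lambda_0$ depends only on $\varepsilon$ and is large enough that $16\le B\le2^\lambda$. The other parameters are as follows.

| Parameter | Value | Role |
|---|---|---|
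| $D$ | least odd integer with $(B/4)^{D/2}>2N$ | recursion depth |
| $k$ | $5BD$ | bids per expert |
| $\kappa$ | $8k$ | finest scale |
| $\tau$ | $\kappa/4$ | step length |
| $\Delta$ | $D\kappa$ | tolerance |
| $R$ | $2^{L-1}\kappa$ | scaling factor |
| $H$ | $2\lceil\log(2N+1)\rceil$ | chain length |
| $Q$ | least odd integer above $64(kD+1)^2L$ | number of root calls |
| $r$ | odd, fixed in Lemma 4.3 | proposals per call |

Since $D\le\log(2N)+2\le2N$, we have $R\ge6\Delta/(\gamma\delta)$.

Let $a$ be $R$ times the fixed point of $F$. A *point* is an integer vector in $[-2R,2R]^N$. To *query* a point $x$ is to perform an iteration at $x/R$. The answer is written as $z\in\{-1,1\}^N$, where $z_i=1$ iff $F(x/R)_i>x_i/R$.

A *slot* is a pair $s=(i,h)$ with $1\le i\le N$ and $h\in\{-1,1\}$. For a vector $y$ we write $y_s=hy_i$. The *surplus* of $s$ at $y$ is
$$u_s(y)=a_s-y_s ,$$
so that $\|a-y\|=\max_su_s(y)$.

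Put $\eta=3\Delta/\gamma$. We add a dummy slot $\bot$ with $a_\bot=\eta+2\Delta\le R$ and with $y_\bot=0$ for every point $y$. Its surplus is constant. The policy does not need to know $\eta$.

**Lemma 4.1.** *Let $s=(i,h)$ satisfy $u_s(x)\ge\eta$ and $u_s(x)\ge\|a-x\|-2\Delta$. Then the query at $x$ returns $z_i=h$.*

*Proof.* We have $\gamma\|a-x\|\ge3\Delta$, so $(1-\gamma)\|a-x\|<u_s(x)$. Therefore
$$h\big(R\,F(x/R)_i-x_i\big)\ge u_s(x)-(1-\gamma)\|a-x\|>0 .\qquad∎$$

### 4.2 Memory

The *memory* $Y$ consists of the point $0$ and all points proposed so far. For $0\le\ell\le L$ let $\sigma_\ell=2^\ell\kappa$.

Two slots $s,s'$, possibly including $\bot$, have an *$\ell$-link* if
$$|u_s(y)-u_{s'}(y')|\le\sigma_\ell\quad\text{for some }y,y'\in Y .$$
Their *level* $\mathrm{lev}(s,s')$ is the least $\ell$ such that they are joined by a chain of at most $H$ many $\ell$-links. The point $0$ gives an $L$-link between any two slots, since $\sigma_L=2R$. Also $\mathrm{lev}(s,s)=0$.

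Links and levels depend on $a$ and are unknown to the policy. It can, however, list all the numbers they might give rise to. An *estimate* for $(s,s')$ is an integer of the form
$$c\,2^\ell+\sum_{t=1}^{p}\big(y^{t}_{s_{t-1}}-\bar y^{t}_{s_t}\big),$$
where $s=s_0,s_1,\dots,s_p=s'$ are slots, $0\le p\le H$, all $y^t,\bar y^t$ lie in $Y$, $0\le\ell\le L$, and $c$ is an integer with $|c|\le H\kappa$.

**Lemma 4.2.** *Some estimate for $(s,s')$ is within $2^{\mathrm{lev}(s,s')}$ of $a_s-a_{s'}$.*

*Proof.* Let $\ell=\mathrm{lev}(s,s')$ and take a chain of $\ell$-links. A link between $s_{t-1}$ and $s_t$ says that $y^t_{s_{t-1}}-\bar y^t_{s_t}$ is within $\sigma_\ell$ of $a_{s_{t-1}}-a_{s_t}$. The sum is therefore within $H\kappa2^\ell$ of $a_s-a_{s'}$. Choose $c$ by rounding the difference. ∎

### 4.3 Experts

An *expert* consists of the following data.

1. Slots $s_1,\dots,s_k$ different from $\bot$. Repetitions are allowed.
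2. A *pivot* slot $s_0$, which may be $\bot$, and a point $y^*\in Y$.
3. A spanning tree on the positions $\{0,\dots,k\}$, with an estimate for the pair of slots on each edge.

Adding the estimates along the tree, with the appropriate signs, gives a guess $b_q$ for $a_{s_q}-a_{s_0}$. The *demand* at position $q\ge1$ is $c_q=b_q+y^*_{s_0}$. It is a guess for $a_{s_q}-u_{s_0}(y^*)$. Experts with a demand above $2R$ are discarded.

The *utility* of an expert $e$ at $y\in\mathbb R^N$ is
$$U_e(y)=\max\big(0,\ c_1-y_{s_1},\dots,c_k-y_{s_k}\big).$$

The run will make at most $2Qr^D$ proposals, which bounds the size of the memory.

**Lemma 4.3.** *There is an odd $r=O(B\lambda^4)$ with $r\ge20B$ such that every memory with $|Y|\le2Qr^D+1$ yields fewer than $e^{r/12}$ experts.*

*Proof.* The number of estimates for one pair of slots is at most
$$M=(H+1)\big((2N+1)|Y|^2\big)^H(L+1)(2H\kappa+1).$$
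The number of experts is at most $(2N+1)^{k+1}\,|Y|\,(k+1)^{k-1}M^k$.

We have $D,H,\log Q,\log\kappa=O(\lambda)$ and $k=O(B\lambda)$. So the logarithm of the number of experts is $O\big(B\lambda^3(\lambda+\log r)\big)$. For $r$ of size about $CB\lambda^4$ this is $O(B\lambda^4\log C)$, with an absolute constant. A sufficiently large absolute constant $C$ proves the claim. ∎

### 4.4 Market

Give each expert a weight $w_e>0$, and let $W=\sum_ew_e$. The *proposal* for these weights is obtained by minimizing $\Phi=\sum_ew_eU_e$ over $[-2R,2R]^N$ and rounding to a nearest integer vector. The minimization is a linear program.

For a proposal $y$ and a *feedback* vector $v\in\{-1,1\}^N$, the *gain* of $e$ is
$$g_e=\frac{U_e(y)-U_e(y+\tau v)}{\tau}\in[-1,1].$$
Its weight is then multiplied by $1+g_e/2$.

**Lemma 4.4.** *For every feedback, the total weight grows by a factor of at most $e^{0.002}$.*

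*Proof.* All demands are at most $2R$, so clipping a vector to $[-2R,2R]^N$ increases no utility. Hence the minimum over the box is the minimum over $\mathbb R^N$. Rounding increases $\Phi$ by at most $W/2$. It follows that $\sum_ew_eg_e\le W/(2\tau)$. The total weight grows by a factor of at most $1+1/(4\tau)$, and $\tau=2k\ge160$. ∎

### 4.5 Recursion

A call at depth $j$ receives the *history* $y^0,\dots,y^{j-1}$, which lists the current proposals of its ancestors. All medians are coordinatewise and are taken over an odd number of points.

**Algorithm 1.** $\mathrm{Search}(y^0,\dots,y^{j-1})$

1. If $j=D$, return the median of the history.
2. Build the experts from the current memory and give each the weight 1. This set stays fixed during the call.
3. Repeat $r$ times:
   - (a) Compute the proposal $y$ and add it to the memory.
   - (b) Let $x=\mathrm{Search}(y^0,\dots,y^{j-1},y)$. Query $x$, and let $z$ be the answer.
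   - (c) Put $v_i=\operatorname{sgn}(x_i-y_i)$ if $|x_i-y_i|>\Delta$, and $v_i=z_i$ otherwise.
   - (d) Update the weights with the feedback $v$.
4. Return the median of the $r$ points $x$.

The policy makes $Q$ calls with empty history, keeping the memory throughout. It outputs the median of the results, divided by $R$.

We will use the following property of medians. If more than half of the points have $u_s\le t$, then so does their median. In particular, if more than half of them are within distance $t$ of $a$, then so is their median.

## 5. Upper Bound for the Policy

### 5.1 Description

The run is deterministic. For the analysis only, we attach random data to its calls. Each call has a *threshold* $\theta$ and positive *masses* $\omega(s)$ on the $2N$ proper slots. A root call has $\theta=a_\bot$ and $\omega\equiv1$.

A call at depth less than $D$ draws a *sample* $s_1,\dots,s_k$ of slots, independently and with probabilities proportional to $\omega$. The sample is drawn once for the whole call. The child belonging to a proposal $y$ receives the threshold
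$$\theta'=\max\big(\theta,\ u_{s_1}(y),\dots,u_{s_k}(y)\big).$$
A slot is *exposed* at $y$ if $u_s(y)>\theta'$. The child's masses are obtained by multiplying the mass of every exposed slot by $B$.

A call at depth $j$ *succeeds* if its result $x$ satisfies
$$\|a-x\|\le\theta+(D-j)\kappa ,$$
and *fails* otherwise. The success of a root call does not depend on the samples.

A pair of slots is *fresh* for a call if it has some level $\ell\ge1$ when the call starts, and has an $(\ell-1)$-link when the call ends. This does not depend on the samples either. A call at depth less than $D$ is *surprised* if a fresh pair occurs among $\bot$, its own sample and the samples of its ancestors.

We show that leaves almost never fail, that an inner call fails only if it is surprised or many of its children fail, and that surprises are rare.

### 5.2 Leaves

**Lemma 5.1.** *A call at depth $D$ fails with probability at most $De^{-5D}$.*

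*Proof.* Consider one ancestor and its proposal $y$ on the path to the leaf, and condition on the earlier samples. Let $t$ be the largest number such that the slots with $u_s(y)\ge t$ have more than a $1/B$ fraction of the mass.

The sample misses these slots with probability at most $(1-1/B)^k\le e^{-5D}$. If it meets them, every exposed slot has surplus above $t$. The exposed slots then have at most a $1/B$ fraction of the mass, so the total mass at most doubles.

With probability at least $1-De^{-5D}$, this happens at all $D$ ancestors. The total mass at the leaf is then at most $2N\cdot2^D<B^{D/2}$. Consequently every slot is exposed at fewer than $D/2$ points of the history.

At each of the other points, its surplus is at most the threshold of the leaf, because thresholds do not decrease along a path. The same bound holds at the median. ∎

### 5.3 Inner Calls

Fix a call at depth $j<D$ with threshold $\theta$ and sample $s_1,\dots,s_k$. We can write $\theta=u_{s_0}(y^*)$. Here either $s_0=\bot$ and $y^*=0$, or $s_0$ belongs to the sample of an ancestor and $y^*$ to the history. In both cases $y^*$ is in the memory when the call starts.

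The *true expert* uses these slots and this point. Its tree is a minimum spanning tree for the levels at the start of the call, and its estimates are those of Lemma 4.2.

For a proposal $y$, define the *true* and the *believed* values of the positions by $T_0=\tilde T_0=0$ and
$$T_q=u_{s_q}(y)-\theta,\qquad\tilde T_q=c_q-y_{s_q}\qquad(1\le q\le k).$$
The utility of the true expert is $\max_q\tilde T_q$.

**Lemma 5.2.** *The true expert is not discarded. If the call is not surprised, then for all its proposals and all positions $q,q'$,*
$$T_q-T_{q'}\ge\kappa\quad\Longrightarrow\quad\tilde T_q-\tilde T_{q'}\ge3\tau .$$

*Proof.* Let $\ell=\mathrm{lev}(s_q,s_{q'})$. In a minimum spanning tree, the path between $q$ and $q'$ uses only edges of level at most $\ell$. It has at most $k$ edges. Hence
$$\big|(\tilde T_q-\tilde T_{q'})-(T_q-T_{q'})\big|\le k2^\ell=\sigma_\ell/8.\tag{2}$$
Taking $q'=0$ gives $c_q\le a_{s_q}-\theta+\sigma_L/8\le2R$, so the expert is kept.

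Now suppose $T_q-T_{q'}\ge\kappa$. If $\ell=0$, then (2) gives $\tilde T_q-\tilde T_{q'}\ge7\kappa/8$.

If $\ell\ge1$, note that $T_q-T_{q'}$ is the difference between a surplus of $s_q$ and a surplus of $s_{q'}$. Both are taken at points that are in the memory when the call ends. The pair is not fresh, so $T_q-T_{q'}>\sigma_\ell/2$. By (2), $\tilde T_q-\tilde T_{q'}>3\sigma_\ell/8\ge3\kappa/4$. ∎

Call a proposal *active* if $\theta'\ge\theta+\kappa$.

**Lemma 5.3.** *Suppose that the call is not surprised and that the child of the proposal $y$ succeeds with result $x$.*

1. *If $y$ is active, the true expert has gain $1$.*
2. *If $y$ is not active, its gain is nonnegative and $\|a-x\|\le\theta+(D-j)\kappa$.*

*Proof.* Note that $\max_qT_q=\theta'-\theta$. Call a position *near* if $T_q>\theta'-\theta-\kappa$. Position $0$ is near iff $y$ is not active.

We first show that the feedback is correct for every near position $q\ge1$. Let $s=s_q=(i,h)$. Then $u_s(y)>\theta'-\kappa$. Success of the child gives
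$$u_s(x)\le\|a-x\|\le\theta'+\Delta-\kappa<u_s(y)+\Delta .$$
So $x_s>y_s-\Delta$.

If $|x_i-y_i|>\Delta$, it follows that $x_s>y_s$, and $v_i=h$.

Otherwise $u_s(x)\ge u_s(y)-\Delta>\theta'-\kappa-\Delta$. This number is at least $\|a-x\|-2\Delta$. It is also at least $\eta$, because $\theta'\ge\eta+2\Delta$. Lemma 4.1 gives $v_i=z_i=h$.

Let $U$ be the utility of the true expert at $y$, and move from $y$ to $y+\tau v$. The believed value of each near position $q\ge1$ falls by $\tau$. By Lemma 5.2, a position that is not near has believed value at most $U-3\tau$ before the move, and hence at most $U-2\tau$ afterwards. The value of position $0$ does not change.

Thus the utility does not rise, and it falls by $\tau$ unless position $0$ is near. This proves the claims on the gain.

Finally, if $y$ is not active, then $\|a-x\|\le\theta'+(D-j-1)\kappa<\theta+(D-j)\kappa$. ∎

**Lemma 5.4.** *A call at depth $j<D$ succeeds if it is not surprised and at most $r/10$ of its children fail.*

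*Proof.* Suppose that it fails. Then at least $r/2$ of its children return a point farther than $\theta+(D-j)\kappa$ from $a$. By Lemma 5.3, each of these children either fails or belongs to an active proposal. So at least $0.4r$ active proposals have successful children.

Each of them multiplies the weight of the true expert by $3/2$. A failing child multiplies it by at least $1/2$, and the other children do not decrease it. The natural logarithm of its final weight is therefore at least
$$0.4\,r\ln(3/2)-0.1\,r\ln2>0.092\,r .$$
By Lemmas 4.3 and 4.4, the natural logarithm of the total weight is less than $r/12+0.002\,r<0.086\,r$. This is a contradiction. ∎

### 5.4 Surprises

We first count the calls that have a fresh pair inside a fixed set of slots.

**Lemma 5.5.** *Let $\Pi$ be a set of slots and let $j<D$. Over the whole run, at most $2L|\Pi|$ calls at depth $j$ have a fresh pair inside $\Pi$.*

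*Proof.* Choose one such pair for each of these calls. Group the pairs by the level $\ell\in\{1,\dots,L\}$ that they had when their call started. The pairs of one group are the edges of a graph on $\Pi$.

Calls at the same depth do not overlap in time, and the memory only grows. So when a call starts, all earlier edges of its group are $(\ell-1)$-links. Its own pair has level $\ell$ at that time, so it is not joined by a path of at most $H$ earlier edges. Hence the graph is simple and has no cycle of length at most $H$.

Suppose that it has at least $2|\Pi|$ edges. Repeatedly deleting vertices of degree at most two leaves a nonempty graph of minimum degree at least three. In that graph, the non-backtracking walks of length $H/2$ from a fixed vertex have distinct endpoints. There are at least $3\cdot2^{H/2-1}>2N+1$ such walks, which is impossible. ∎

**Lemma 5.6.** *The expected number of surprised calls at depth $j$ is at most $12(kD+1)^2L\,B^j$.*

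*Proof.* Let $p=\min(1,B^j/(2N))$. Up to depth $j$, each mass lies between $1$ and $B^j$. So every draw on the path to a call at depth $j$ takes any given value with probability at most $p$, even when conditioned on the earlier draws.

Let $\Pi_1$ and $\Pi_2$ be independent random sets, each containing every proper slot independently with probability $p$. Put $\Pi=\Pi_1\cup\Pi_2\cup\{\bot\}$. Then $\mathbb E|\Pi|\le3B^j$.

Let $X$ be a random slot that takes each value with probability at most $p$. For every set $A$ of proper slots and $t\in\{1,2\}$,
$$\Pr[X\in A]\le\min(1,p|A|)\le2\Pr[\Pi_t\cap A\ne\emptyset].\tag{3}$$
Integrating (3) over the upper level sets of a function $f\ge0$ gives
$$\mathbb Ef(X)\le2\,\mathbb E\max_{s\in\Pi_1}f(s),\tag{4}$$
where the maximum over the empty set is $0$.

Fix a call at depth $j$, and let $\pi$ be the probability that $\Pi$ contains one of its fresh pairs. Let $f(s)$ be the probability that $\Pi_2$ contains a slot forming a fresh pair with $s$.

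Consider two draws $X$ and $X'$ on the path, with $X$ drawn first. By (3), conditioned on $X$, they form a fresh pair with probability at most $2f(X)$. By (4) and the independence of $\Pi_1$ and $\Pi_2$, we have $\mathbb Ef(X)\le2\pi$. So they form a fresh pair with probability at most $4\pi$. By (3), a single draw forms a fresh pair with $\bot$ with probability at most $2\pi$.

There are at most $kD$ draws. The call is therefore surprised with probability at most $2(kD+1)^2\pi$.

By Lemma 5.5, the sum of $\pi$ over all calls at depth $j$ is at most $2L\,\mathbb E|\Pi|\le6LB^j$. ∎

### 5.5 Upper Bound Proof

*Proof of Theorem 3.2.* Let $f_j$ and $g_j$ be the expected numbers of failing and of surprised calls at depth $j$. Lemma 5.4 gives
$$f_j\le g_j+\frac{10}{r}f_{j+1}\qquad(j<D).$$
Lemma 5.1 gives $f_D\le Qr^D\cdot De^{-5D}$. With Lemma 5.6 and $r\ge20B$, we obtain
$$f_0\le12(kD+1)^2L\sum_{j\ge0}\Big(\frac{10B}{r}\Big)^j+Q\,D\,(10e^{-5})^D\le24(kD+1)^2L+\frac Q8<\frac Q2 .$$

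Whether a root call fails does not depend on the samples, so $f_0$ is the actual number of failing root calls. More than half of the root calls thus return a point within distance
$$a_\bot+\Delta=\eta+3\Delta\le6\Delta/\gamma\le\delta R$$
of $a$. So does the median of their results. This proves correctness.

There is one iteration per proposal, and there are $Q(r+\dots+r^D)\le2Qr^D$ proposals. Since $D\le2+2\log(2N)/\log(B/4)$,
$$r^D\le r^2\,(2N)^{2\log r/\log(B/4)} .$$
We have $r=O(B\lambda^4)$ and $B\ge\lambda^{10/\varepsilon}$. For $\lambda_0$ large enough, the exponent is therefore at most $2+\varepsilon$. Moreover $Qr^2=L\,\lambda^{O(1/\varepsilon)}$. This gives the bound on the number of iterations.

Each call has fewer than $e^{r/12}$ experts, and they can be listed in time $e^{O(r)}L^{O(1)}$. Points and demands are integers with $O(L+\lambda)$ bits. A weight is a product of at most $r$ fractions with denominator $2\tau$. So each proposal comes from a linear program of size $\exp(\lambda^{O(1/\varepsilon)})$, which gives the bound on the time. ∎

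### 5.6 Remarks

The exponent $2$ comes from Lemma 5.1. A slot can be exposed about $\log_BN$ times, and the median must outvote all of these. The depth is therefore about $2\log_BN$, and each level costs a factor $B^{1+O(\varepsilon)}$.

The time is quasi-polynomial because the policy lists all experts. A constant $B$ does not help. A call must then still make logarithmically many proposals to single out its true expert, and the number of iterations becomes superpolynomial.

## 6. Parity, Mean Payoff, Discounted Payoff and Simple Stochastic Games

We apply Theorem 3.2 to the map $F$ of Section 3, with $\gamma=1-\beta$. We clip the result $y$ to $[-1,1]^N$ and evaluate the retreat strategy once more. By Lemma 3.1, $\|\varphi_y-\mathrm{val}\|\le\delta$. At every node of either player we then select a best successor with respect to $\varphi_y$.

For mean payoff games we use the following recovery lemma.

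**Lemma 6.1 ([Com26, Lemma 13]).** *Consider a mean payoff game with $n$ nodes and integer rewards of absolute value at most $W\ge1$. Divide the rewards by $W$ and discount them by $\beta$, where $1-\beta$ is a power of two with*
$$\frac1{128n^3W}<1-\beta\le\frac1{64n^3W}.$$
*If $\varphi\in[-1,1]^V$ is within $(1-\beta)/(16n^2W)$ of the discounted value, then best successors with respect to $\varphi$ form optimal strategies in the mean payoff game.*

**Corollary 6.2.** *Let a game have $n$ nodes, of which $N$ belong to player 0. Strategy iteration with retreats solves it in $N^{2+\varepsilon}L(\log NL)^{O(1/\varepsilon)}$ iterations, where $L$ is as follows.*

1. *For mean payoff games with rewards bounded by $W$, $L=O(\log nW)$.*
2. *For parity games with priorities at most $d$, $L=O((d+1)\log n)$.*
3. *For discounted games whose data have the common denominator $q$, $L=O(n\log q)$.*
4. *For the decision problem of simple stochastic games, $L$ is polynomial in the input size.*

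*Proof.* Item 1 follows from Lemma 6.1.

For item 2, give the node $v$ the reward $(-n)^{\Omega(v)}$. A simple cycle then has positive total reward iff its highest priority is even. Optimal strategies of this mean payoff game are winning on the respective winning regions [Pur95], so item 1 applies.

For item 3, fix optimal positional strategies. The value solves a linear system which, after multiplication by $q^2$, has integer entries and rows of $\ell_1$-norm at most $2q^2$. By Cramer's rule, two distinct values differ by at least $(2q^2)^{-n}$. Take $\delta=(2q^2)^{-n}/3$ and note that $\gamma\ge1/q$. A best successor for $\varphi_y$ is then a best successor for $\mathrm{val}$.

For item 4, Condon [Con92] shows that the game may be stopped after each move with a probability of polynomial bit length, without changing whether its value exceeds $1/2$. The stopped game is a discounted game with reward $1$ at the target sink and $0$ elsewhere, so item 3 applies. ∎

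In particular, a parity game is solved with $n^{2+\varepsilon}(d+1)$ strategy evaluations, up to polylogarithmic factors. The policy never reads the graph, the priorities or the valuations.

## 7. Conclusion

We have shown that adjustable retreats and a memory of past proposals bring the number of iterations close to quadratic in the number of nodes of player 0, times the precision. This holds for the four classes of games on which the classical policies are exponential, and the policy sees only the improvable nodes.

Two questions remain open. The first is whether the same bound can be reached by a polynomial-time policy. This would follow from a polynomial-time method that gives the guarantee of our market without listing the experts. The second is whether the exponent can be lowered to $1+\varepsilon$, which would nearly match the exponential-time bound of [CLY25].
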